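# On the O(1/k) convergence of the residues generated by the conditional gradient augmented Lagrangian method for semidefinite programming

Claude

*Autonomous unpublished manuscript*

**Abstract** The conditional gradient augmented Lagrangian method (CGAL) solves semidefinite programs (SDPs) with one extreme eigenvector computation per iteration. Its objective and feasibility residues are known to be $O(1/\sqrt k)$, whereas the rate reported in computations is $O(1/k)$. In this paper, we close this gap for SDPs with unique and strictly complementary primal and dual solutions, and hence for almost all problem data. We first show that CGAL is a recursion on the multipliers alone. Quadratic growth of the dual function at a unique multiplier then gives the rate $O(k^{-3/4})$ for the feasibility residue. Under strict complementarity and a condition weaker than primal uniqueness, we prove that both residues are $O(1/k)$ when the eigenvalues are computed to accuracy $O(1/k)$. This rate is sharp whenever no solution has rank one, and it is lost if the multiplier update is removed.

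## 1 Introduction

The conditional gradient method of Frank and Wolfe [15] is attractive for large scale semidefinite programming (SDP), because minimizing a linear function over the positive semidefinite matrices of unit trace takes only one eigenvector [18,19]. Linear equations can be added through a penalty or an augmented Lagrangian; see, e.g., [17,21,23,27]. A prominent method of this kind is the conditional gradient augmented Lagrangian method (CGAL) of Yurtsever, Fercoq and Cevher [26]. It drives the solver SketchyCGAL [28], which handles very large SDP problems with little storage.

The model problem of [28], after a scaling of the trace, is

$$\min\ \langle C,X\rangle\quad\text{s.t.}\quad \mathcal AX=b,\quad X\in\Delta:=\{X\in\mathbb S^n_+\mid \operatorname{tr}X=1\},\tag{P}$$

where $\mathcal A:\mathbb S^n\to\mathbb R^m$ is linear. Fix $\beta_0>0$ and put $\beta_k:=\beta_0\sqrt{k+1}$, $\eta_k:=2/(k+1)$ and $r^k:=\mathcal AX^k-b$. From $X^1=0$ and $y^1=0$, the $k$-th iteration of CGAL is

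$$\begin{cases}u^k=y^k+\beta_kr^k,\quad D^k=C+\mathcal A^*u^k,\\ \text{find } H^k\in\Delta \text{ with } \langle D^k,H^k\rangle\le\lambda_{\min}(D^k)+\varepsilon_k\|D^k\|,\\ X^{k+1}=(1-\eta_k)X^k+\eta_kH^k,\\ y^{k+1}=y^k+\gamma_kr^{k+1}.\end{cases}\tag{1}$$

In practice $H^k=vv^T$ for an approximate eigenvector $v$. Given $\Lambda>0$ and $K\in(0,+\infty]$, the dual step length is

$$\gamma_k=\min\{\beta_0,\ \Lambda\beta_k\eta_k^2/\|r^{k+1}\|^2\},\tag{2}$$

except that $\gamma_k=0$ if (2) would give $\|y^{k+1}\|>K$. The choice in [28] is $\Lambda=\|\mathcal A\|^2$.

For finite $K$ and $\varepsilon_k=O(k^{-1/2})$, both $\|r^k\|$ and $|\langle C,X^k\rangle-\min(\mathrm P)|$ are $O(k^{-1/2})$ [26,28]. The same bound holds for the pure penalty method with $\gamma_k\equiv0$ [27]. The experiments in [26,28], however, exhibit the rate $1/k$ for CGAL. To our knowledge, neither this rate nor the benefit of the multiplier update has been proved.

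There are three reasons why the available tools do not apply. First, the bound $O(k^{-1/2})$ cannot be improved uniformly in $n$; see Remark 2. Second, the faster rates known for conditional gradient methods [3,16,25] concern a fixed objective function and rely on structure such as polyhedrality or a rank-one solution. Third, the linear rates known under strict complementarity concern methods with more expensive iterations. These include the exact or nearly exact augmented Lagrangian method (ALM) [8], splitting methods [11,20] and spectral bundle methods [10]. We are thus led to the question: *Do the residues generated by CGAL converge at the rate $O(1/k)$ on a typical SDP problem, whatever the rank of its solution?*

Our starting point is an idea of Cui, Sun and Toh [8]. They observed that the feasibility residue of the ALM is a multiplier increment divided by the penalty parameter. Its rate can therefore be derived from the growth of the dual function, with no primal-dual error bound. Their proof uses that the ALM is a dual proximal point algorithm, which CGAL is not. Nevertheless,

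$$r^k=(u^k-y^k)/\beta_k,$$

and we shall see that $(u^k,y^k)$ obeys a recursion in which $X^k$ does not appear. So it suffices to prove that the two multiplier estimates converge at the rate $k^{-1/2}$. Our contributions are as follows.

1. If the multiplier is unique, then $\|r^k\|=O(k^{-1/2-\tau})$ for some $\tau>0$, and $\tau=1/4$ under dual quadratic growth. Neither primal uniqueness nor a finite $K$ is needed. Without the multiplier update, the rate is exactly $k^{-1/2}$ unless the multiplier is zero.
2. If, in addition, strict complementarity holds, the primal solution is unique and $\varepsilon_k=O(1/k)$, then both residues are $O(1/k)$, for every $\beta_0$ and $\Lambda$. Primal uniqueness can be weakened.
3. This rate cannot be improved when no solution has rank one. For a rank-one solution and exact eigenvectors, the objective residue is $O(1/k^2)$.

Several ingredients of our proofs have precedents. The duality between conditional gradient and subgradient steps is studied in [2]. The splitting of the dual space into sharp and smooth directions is the $\mathcal{VU}$-decomposition of the extreme eigenvalue function [22]. The estimate in the sharp directions follows the boundedness argument for herding [7] and the analysis of subgradient methods near active manifolds in [9]. The change of variables in Proposition 3 is a form of the summation by parts used in stochastic approximation [4].

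In section 2, we derive the dual form of CGAL and discuss growth conditions. Section 3 gives the rates that follow from growth alone. Section 4 proves the $O(1/k)$ rate and its sharpness. Applications are given in section 5, and section 6 concludes the paper.

**Notation.** We write $\mathbb S^n$ for the real symmetric $n\times n$ matrices, $\mathbb S^n_+$ for the positive semidefinite ones, and $S^\dagger$ for the pseudoinverse of $S$. Norms are Euclidean or Frobenius. The solution set of (P) is $\mathrm{SOL_P}$. We put $h_k:=(k+2)^{-1/2}$. The constants in $O(\cdot)$, and the positive constants $c,c_1,c_2,\dots$, never depend on $k$ and may change from one proof to another.

## 2 Preliminary results on the dual form of CGAL

### 2.1 The recursion for the multipliers

Let $\mathcal BX:=\mathcal AX-(\operatorname{tr}X)b$ and $\mathbb Y:=\operatorname{Ran}\mathcal B$. Then $\mathcal BX=\mathcal AX-b$ on $\Delta$, and the dual of (P) is

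$$\max_{y\in\mathbb Y}\ d(y):=\lambda_{\min}(C+\mathcal B^*y).\tag{D}$$

Restricting $y$ to $\mathbb Y$ only removes directions along which $d$ is constant. Since $\Delta$ is compact, (P) and (D) have the same optimal value when (P) is feasible. The following assumption is in force throughout.

**Assumption 1** *Problem (P) is feasible, (D) has a unique solution $\bar y$, and $\|\bar y\|<K$.*

Define

$$\bar S:=C+\mathcal B^*\bar y-d(\bar y)I\succeq0,\qquad \varphi(w):=d(\bar y)-d(\bar y+w)=-\lambda_{\min}(\bar S+\mathcal B^*w).$$

The function $\varphi$ is convex, Lipschitz continuous, and positive on $\mathbb Y\setminus\{0\}$. Moreover,

$$\langle C,X\rangle-\min(\mathrm P)=\langle\bar S,X\rangle-\langle\bar y,\mathcal BX\rangle,\qquad\forall\,X\in\Delta.\tag{3}$$

Since $\eta_1=1$, we have

$$X^{k+1}=\sum_{j=1}^k\frac{2j}{k(k+1)}H^j\in\Delta.\tag{4}$$

Hence $r^k,y^k,u^k\in\mathbb Y$ for $k\ge2$, and we only consider such $k$. Denote

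$$w^k:=u^k-\bar y,\qquad z^k:=y^k-\bar y,\qquad p^k:=\beta_kr^k=w^k-z^k,\qquad g^k:=\mathcal BH^k,$$

and let $\sigma:=2\beta_0$, $\theta_k:=\gamma_k/\beta_0$ and $\delta_k:=\varepsilon_k\|D^k\|$. The sequence $\{g^k\}$ is bounded. From (1) we obtain

$$p^{k+1}=(1-\mu_k)p^k+\nu_kg^k,\tag{5a}$$

$$z^{k+1}=z^k+\theta_kh_kp^{k+1},\tag{5b}$$

where

$$0\le\mu_k:=1-(1-\eta_k)\beta_{k+1}/\beta_k=O(h_k^2),\qquad \nu_k:=\eta_k\beta_{k+1}=\sigma h_k+O(h_k^3).$$

The rule (2) becomes

$$0\le\theta_k\le\hat\theta_k:=\min\Big\{1,\frac{\Lambda_kh_k}{\|p^{k+1}\|^2}\Big\},\qquad \Lambda_k:=4\Lambda\beta_0^2\Big(\frac{k+2}{k+1}\Big)^{3/2}\to\Lambda_\infty:=4\Lambda\beta_0^2,\tag{6}$$

with $\theta_k=\hat\theta_k$ unless the bound $K$ intervenes. Finally, $\bar S+\mathcal B^*w^k+\varphi(w^k)I=D^k-\lambda_{\min}(D^k)I$. Thus

$$\langle\bar S+\mathcal B^*w^k+\varphi(w^k)I,H^k\rangle\le\delta_k,\qquad\text{and so}\qquad\langle g^k,w^k\rangle\le\delta_k-\varphi(w^k).\tag{7}$$

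The next lemma shows that $\{u^k\}$ is generated by a perturbed subgradient method for (D).

**Lemma 1** *For any step lengths with $0\le\theta_k\le\hat\theta_k$, it holds that $z^{k+1}-z^k=O(h_k^{3/2})$ and*

$$w^{k+1}=(1-\mu_k)w^k+\nu_kg^k+e^k,\qquad e^k=O(h_k^{3/2}).$$

*Proof* By (6), $\theta_k^2\|p^{k+1}\|^2\le\theta_k\|p^{k+1}\|^2\le\Lambda_kh_k$. The first claim now follows from (5b). Summing it gives $z^k=O(k^{1/4})=O(h_k^{-1/2})$. By (5a), the stated recursion holds with $e^k=\mu_kz^k+z^{k+1}-z^k$, which is $O(h_k^{3/2})$. □

We shall repeatedly use the following fact, whose proof is in the appendix.

**Lemma 2** *Let $a_k\ge0$ and $M,c,s>0$. Suppose that for all large $k$,*

$$a_{k+1}>Mh_k^s\quad\Longrightarrow\quad a_{k+1}\le a_k-ch_k^2.$$

*Then $a_k=O(h_k^s)$.*

### 2.2 The growth conditions of the dual problem

We say that (D) has growth of order $\rho\ge2$ if there exists $\kappa>0$ such that

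$$\varphi(w)\ge\kappa\|w\|^\rho,\qquad\forall\,w\in\mathbb Y,\ \|w\|\le1.\tag{8}$$

Convexity then gives $\varphi(w)\ge\kappa\|w\|$ for $\|w\|\ge1$. The Łojasiewicz inequality [5, Corollary 2.6.7] states that if two continuous semialgebraic functions $f_1,f_2$ on a compact semialgebraic set satisfy $f_1^{-1}(0)\subseteq f_2^{-1}(0)$, then $|f_2|^N\le c|f_1|$ for some $N$ and $c$. Hence (8) holds for some $\rho$ under Assumption 1. The case $\rho=2$ is the quadratic growth condition, which follows from strict complementarity.

**Assumption 2** *There exists $\bar X\in\mathrm{SOL_P}$ with $\operatorname{rank}\bar X+\operatorname{rank}\bar S=n$.*

Under Assumption 2, we choose an orthonormal basis in which

$$\bar X=\begin{pmatrix}\bar Z&0\\0&0\end{pmatrix},\qquad\bar S=\begin{pmatrix}0&0\\0&\Sigma\end{pmatrix},\qquad\bar Z\succ0,\quad\Sigma\succ0,$$

and partition all matrices accordingly. The second block is absent if $\bar S=0$. Define

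$$\mathcal LZ:=\mathcal B\begin{pmatrix}Z&0\\0&0\end{pmatrix},\qquad\mathbb V:=\operatorname{Ran}\mathcal L,\qquad\mathbb U:=\mathbb Y\cap\mathbb V^\perp=\{w\in\mathbb Y\mid(\mathcal B^*w)_{11}=0\}.$$

Note that $\mathcal L\bar Z=0$ and $\operatorname{tr}\bar Z=1$. The subscripts $V$ and $U$ denote the orthogonal projections onto $\mathbb V$ and $\mathbb U$. The next result is essentially known [24]; a short proof is given in the appendix.

**Proposition 1** *Suppose that Assumptions 1 and 2 hold. Then the map $w\mapsto(\mathcal B^*w)_{21}$ is injective on $\mathbb U$, and there exists $\kappa>0$ such that*

$$\varphi(w)\ge\kappa\|w\|^2\quad\text{and}\quad\varphi(w)\ge\kappa\|w_V\|,\qquad\forall\,w\in\mathbb Y,\ \|w\|\le1.$$

## 3 The convergence rates under a dual growth condition

In this section, we use no information on the primal solutions.

**Theorem 1** *Suppose that Assumption 1 and (8) hold, and that $\varepsilon_k=O(k^{-1/2})$. Put $s:=1/(2\rho-2)$.*

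*(a) For CGAL, we have $\theta_k=\hat\theta_k$ for all large $k$, and*

$$\|u^k-\bar y\|+\|y^k-\bar y\|=O(k^{-s/2}),\qquad\|r^k\|=O(k^{-(1+s)/2}).$$

*In particular, $\|r^k\|=O(k^{-3/4})$ under quadratic growth.*

*(b) If (2) is replaced by $\gamma_k\equiv0$, then $\sqrt k\,r^k\to\bar y/\beta_0$.*

*Proof* We first show that $w^k=O(h_k^s)$ in both cases. Note that $\delta_k=O(h_k)(1+\|w^k\|)$, and that $2(1-\mu_k)\nu_k\ge\sigma h_k$ for large $k$. By Lemma 1 and (7), there is $c_1$ such that for large $k$,

$$\|w^{k+1}\|^2\le\|w^k\|^2-\sigma h_k\varphi(w^k)+c_1h_k^{3/2}\|w^k\|+c_1h_k^2.\tag{9}$$

Choose $M\ge1$ with $\sigma\kappa M^{\rho-1}\ge2c_1+1$. Let $k$ be large and $\|w^{k+1}\|>2Mh_k^s$. Since $\|w^{k+1}\|\le\|w^k\|+O(h_k)$ and $s\le1/2$, we have $\|w^k\|\ge Mh_k^s\ge h_k^{1/2}$. Hence

$$\varphi(w^k)\ge\kappa\|w^k\|\min\{1,\|w^k\|^{\rho-1}\}\ge\kappa M^{\rho-1}h_k^{1/2}\|w^k\|.$$

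Substituting this into (9) gives

$$\|w^{k+1}\|^2\le\|w^k\|^2-(c_1+1)h_k^{3/2}\|w^k\|+c_1h_k^2\le\|w^k\|^2-h_k^2.$$

Lemma 2, applied to $\|w^k\|^2$, yields $w^k=O(h_k^s)$. Part (b) follows because in that case $u^k=\beta_kr^k$.

We turn to (a). By Lemma 1, $y^k+p^{k+1}=u^{k+1}-(z^{k+1}-z^k)\to\bar y$, so this point has norm less than $K$ for large $k$. The trial multiplier

$$y^k+\hat\theta_kh_kp^{k+1}=(1-\hat\theta_kh_k)y^k+\hat\theta_kh_k(y^k+p^{k+1})$$

then has norm at most $K$. Thus $\theta_k=\hat\theta_k$ for large $k$.

Next, (5b) can be written as

$$z^k=(1+\theta_kh_k)z^{k+1}-\theta_kh_kw^{k+1}.\tag{10}$$

Choose $M'>0$ with $2\|w^{k+1}\|\le M'h_k^s$ for all $k$. Let $k$ be large and $\|z^{k+1}\|>M'h_k^s$. Then $\|p^{k+1}\|\le\frac32\|z^{k+1}\|$, and (10) gives $\|z^k\|\ge(1+\theta_kh_k/2)\|z^{k+1}\|$. Therefore, by (6),

$$\|z^k\|^2-\|z^{k+1}\|^2\ge\theta_kh_k\|z^{k+1}\|^2\ge h_k\min\{M'^2h_k^{2s},\tfrac49\Lambda_kh_k\}\ge c_2h_k^2.$$

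Lemma 2 gives $z^k=O(h_k^s)$. The bound on $r^k=(w^k-z^k)/\beta_k$ follows. □

## 4 The O(1/k) convergence of the residues

The term $c_1h_k^2$ in (9) limits the preceding argument to $\|w^k\|^2=O(h_k)$. This term cannot be dropped, since $g^k$ does not tend to zero when the solutions have rank at least two. We shall show that the persistent oscillation of $g^k$ lies in $\mathbb V$, and that its effect on $\mathbb U$ cancels over time. For this we need one more assumption.

**Assumption 3** *The quadratic form $w\mapsto\langle X,(\mathcal B^*w)\bar S^\dagger(\mathcal B^*w)\rangle$ on $\mathbb U$ is the same for all $X\in\mathrm{SOL_P}$.*

This form is the curvature term of the second order optimality conditions for (D) [6]. Assumption 3 holds if (P) has a unique solution, and also if $\mathbb U=\{0\}$.

**Lemma 3** *Suppose that Assumptions 1–3 hold. There exist a self-adjoint positive definite operator $\mathcal M$ on $\mathbb U$, and a linear map $\mathcal N$ from $\mathbb V$ to the linear operators on $\mathbb U$, with the following property. Let $w\in\mathbb Y$, $\|w\|\le1$, $\delta\in[0,1]$ and $H\in\Delta$ satisfy $\langle\bar S+\mathcal B^*w+\varphi(w)I,H\rangle\le\delta$. Then, with $g:=\mathcal BH$ and uniform constants,*

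*(a) $\langle\bar S,H\rangle=O(\|w\|^2+\delta)$ and $g_U=O(\|w\|+\sqrt\delta)$;*

*(b) $\langle g_V,w_V\rangle\le-\kappa\|w_V\|+O(\|w\|^2+\delta)$;*

*(c) $g_U=-\mathcal Mw_U-\mathcal N(g_V)w_U+O(\|w_V\|+\|w\|^2+\sqrt\delta)$.*

*Proof* Let $E:=\mathcal B^*w$ and $T:=\bar S+E+\varphi(w)I\succeq0$. Then $T-\bar S=O(\|w\|)$ and

$$\|TH^{1/2}\|^2=\langle T^2,H\rangle\le\|T\|\,\delta.$$

It follows that $TH=O(\sqrt\delta)$ and $\bar SH^{1/2}=O(\|w\|+\sqrt\delta)$. Since $\Sigma\succ0$, the second estimate implies

$$H_{22}=O(\|w\|^2+\delta),\qquad H_{21}=O(\|w\|+\sqrt\delta).\tag{11}$$

Hence $g=\mathcal LH_{11}+O(\|w\|+\sqrt\delta)$ with $\mathcal LH_{11}\in\mathbb V$. This and (11) prove (a).

As in (7), $\langle g,w\rangle\le\delta-\varphi(w)$. By (a), $\langle g_U,w_U\rangle=O(\|w\|^2+\delta)$. Part (b) now follows from Proposition 1.

To prove (c), define for each symmetric $Z$ of the size of $\bar Z$ a self-adjoint operator $\mathcal M_Z$ on $\mathbb U$ by

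$$\langle v',\mathcal M_Zv\rangle:=2\big\langle(\mathcal B^*v')_{21},\,\Sigma^{-1}(\mathcal B^*v)_{21}Z\big\rangle,\qquad v,v'\in\mathbb U.$$

By Proposition 1, $\mathcal M:=\mathcal M_{\bar Z}$ is positive definite. If $\mathcal LZ=0$ and $\operatorname{tr}Z=0$, then $\operatorname{diag}(\bar Z+tZ,0)\in\mathrm{SOL_P}$ for small $|t|$, so Assumption 3 gives $\mathcal M_Z=0$. Thus the linear map $Z\mapsto\mathcal M_Z$ factors through $\mathcal L$ on the traceless matrices. Applying this to $Z-(\operatorname{tr}Z)\bar Z$, we obtain a linear map $\mathcal N$ such that

$$\mathcal M_Z=(\operatorname{tr}Z)\,\mathcal M+\mathcal N(\mathcal LZ),\qquad\forall\,Z.\tag{12}$$

The $(2,1)$ block of $TH$ is $(\Sigma+E_{22}+\varphi(w)I)H_{21}+E_{21}H_{11}$, and it is $O(\sqrt\delta)$. With (11), this gives

$$H_{21}=-\Sigma^{-1}E_{21}H_{11}+O(\|w\|^2+\sqrt\delta).$$

For a unit vector $v'\in\mathbb U$, we have $\langle v',g\rangle=2\langle(\mathcal B^*v')_{21},H_{21}\rangle+O(\|H_{22}\|)$. Since $E_{21}=(\mathcal B^*w_U)_{21}+O(\|w_V\|)$, we get

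$$g_U=-\mathcal M_{H_{11}}w_U+O(\|w_V\|+\|w\|^2+\sqrt\delta).$$

Finally, use (12) with $\operatorname{tr}H_{11}=1+O(\|w\|^2+\delta)$ and $\mathcal LH_{11}=g_V+O(\|w\|+\sqrt\delta)$. □

In the next two propositions, Assumptions 1–3 hold and $\varepsilon_k=O(1/k)$. By Proposition 1 and Theorem 1(a) with $\rho=2$, there is $\underline\theta>0$ such that for large $k$,

$$w^k,\ z^k,\ p^k=O(h_k^{1/2}),\qquad\delta_k=O(h_k^2),\qquad\theta_k=\hat\theta_k\ge\underline\theta.\tag{13}$$

In view of (7), Lemma 3 applies to $(w^k,\delta_k,H^k)$ for large $k$. We first treat the components in $\mathbb V$.

**Proposition 2** *The vectors $w^k_V$, $z^k_V$ and $p^k_V$ are $O(h_k)$.*

*Proof* By Lemma 1 and (13), $w_V^{k+1}=w_V^k+\sigma h_kg^k_V+O(h_k^{3/2})$. Taking squared norms and using Lemma 3(b) with $\|w^k\|^2=O(h_k)$, we have for large $k$,

$$\|w_V^{k+1}\|^2\le\|w_V^k\|^2-\sigma\kappa h_k\|w_V^k\|+c_1h_k^2.$$

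Also $\|w_V^{k+1}\|\le\|w_V^k\|+c_2h_k$. Let $M:=c_2+(c_1+1)/(\sigma\kappa)$. If $\|w_V^{k+1}\|>Mh_k$, then $\|w_V^{k+1}\|^2\le\|w_V^k\|^2-h_k^2$. Lemma 2 gives $w_V^k=O(h_k)$.

Now choose $M'>0$ with $2\|w_V^{k+1}\|\le M'h_k$. If $\|z_V^{k+1}\|>M'h_k$ and $k$ is large, then the projection of (10) onto $\mathbb V$ gives

$$\|z_V^k\|\ge(1+\underline\theta h_k/2)\|z_V^{k+1}\|\ge\|z_V^{k+1}\|+\underline\theta M'h_k^2/2.$$

By Lemma 2 again, $z_V^k=O(h_k)$. Hence $p^k_V=w^k_V-z^k_V=O(h_k)$. □

The term $\mathcal N(g_V)w_U$ in Lemma 3(c) is of the same order as the restoring term $\mathcal Mw_U$. The following change of variables removes it.

**Proposition 3** *Let $q^k:=p_U^k+\mathcal N(p^k_V)w_U^k$. Then $q^k=p^k_U+O(h_k^{3/2})$ and*

$$\begin{cases}z_U^{k+1}=z_U^k+\theta_kh_kq^k+O(h_k^2),\\ q^{k+1}=q^k-\sigma h_k\mathcal M(z_U^k+q^k)+O(h_k^2).\end{cases}\tag{14}$$

*Proof* The first claim follows from Proposition 2 and (13). By Lemma 3(a), $g_U^k=O(h_k^{1/2})$. Thus (5a) and Lemma 1 give

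$$p_U^{k+1}-p_U^k=O(h_k^{3/2}),\qquad w_U^{k+1}-w_U^k=O(h_k^{3/2}).\tag{15}$$

The first line of (14) now follows from (5b).

By (5a) and Proposition 2, $\sigma h_kg_V^k=p_V^{k+1}-p_V^k+O(h_k^3)$. By Proposition 2 and (13), the remainder in Lemma 3(c) is $O(h_k)$. Therefore

$$p_U^{k+1}-p_U^k=-\sigma h_k\mathcal Mw_U^k-\mathcal N(p_V^{k+1}-p_V^k)w_U^k+O(h_k^2).$$

Adding $\mathcal N(p_V^{k+1})w_U^{k+1}-\mathcal N(p_V^k)w_U^k$ to both sides, we obtain

$$q^{k+1}-q^k=-\sigma h_k\mathcal Mw_U^k+\mathcal N(p_V^{k+1})(w_U^{k+1}-w_U^k)+O(h_k^2).$$

The middle term is $O(h_k^{5/2})$ by (15), and $w_U^k=z_U^k+q^k+O(h_k^{3/2})$. This proves the second line of (14). □

We can now prove the main result.

**Theorem 2** *Suppose that Assumptions 1–3 hold and that $\varepsilon_k=O(1/k)$. Then, for any $\beta_0>0$ and $\Lambda>0$, CGAL takes the step $\gamma_k=\beta_0$ for all large $k$, and*

$$\|u^k-\bar y\|+\|y^k-\bar y\|=O(k^{-1/2}),\tag{16a}$$

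$$\|\mathcal AX^k-b\|=O(1/k),\tag{16b}$$

$$|\langle C,X^k\rangle-\min(\mathrm P)|=O(1/k).\tag{16c}$$

*Proof* Let $\zeta^k:=(z_U^k,q^k)$ and $\xi^k:=h_k^{-1/2}\zeta^k$. By (13), $\{\xi^k\}$ lies in a closed ball $B$ centered at the origin. We first show that $\xi^k\to0$.

Define $\vartheta(t):=\min\{1,\Lambda_\infty/t\}$ for $t\ge0$, with $\vartheta(0)=1$, and

$$F(a,q):=\big(\vartheta(\|q\|^2)\,q,\ -\sigma\mathcal M(a+q)\big),\qquad(a,q)\in\mathbb U\times\mathbb U.$$

By Propositions 2 and 3 and (15), $\|p^{k+1}\|^2/h_k=\|q^k\|^2/h_k+o(1)$. Hence (6) gives $\theta_k=\vartheta(\|q^k\|^2/h_k)+o(1)$. Since $h_k/h_{k+1}=1+O(h_k^2)$, it follows from (14) that

$$\xi^{k+1}=\xi^k+h_kF(\xi^k)+o(h_k).\tag{17}$$

For $\epsilon>0$, consider

$$\Psi(a,q):=\frac12\int_0^{\|q\|^2}\vartheta(t)\,dt+\frac\sigma2\langle a,\mathcal Ma\rangle+\epsilon\langle a,q\rangle.$$

This function has a locally Lipschitz gradient. Writing $\vartheta$ for $\vartheta(\|q\|^2)$, we compute

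$$\begin{aligned}\langle\nabla\Psi,F\rangle&=-\sigma\vartheta\langle q,\mathcal Mq\rangle+\epsilon\big(\vartheta\|q\|^2-\sigma\langle a,\mathcal Ma\rangle-\sigma\langle a,\mathcal Mq\rangle\big)\\&\le-\sigma(\vartheta-\epsilon/2)\langle q,\mathcal Mq\rangle+\epsilon\vartheta\|q\|^2-(\epsilon\sigma/2)\langle a,\mathcal Ma\rangle.\end{aligned}$$

On $B$, the factor $\vartheta$ lies between a positive constant and $1$. As $\mathcal M$ is positive definite, we can fix $\epsilon$ so small that

$$c_1\|\xi\|^2\le\Psi(\xi)\le c_2\|\xi\|^2,\qquad\langle\nabla\Psi(\xi),F(\xi)\rangle\le-c_3\Psi(\xi),\qquad\forall\,\xi\in B.\tag{18}$$

Then (17) yields $\Psi(\xi^{k+1})\le(1-c_3h_k)\Psi(\xi^k)+o(h_k)$. Since $\sum_kh_k=\infty$, we conclude that $\xi^k\to0$. In particular, $\|p^{k+1}\|^2=o(h_k)$, and so $\theta_k=1$ for large $k$.

Near the origin, $F$ coincides with the linear map $J(a,q):=(q,-\sigma\mathcal M(a+q))$, and $\Psi$ coincides with a quadratic form $\Psi_0$. By homogeneity, (18) holds for $\Psi_0$ and $J$ on the whole space. Thus $|\cdot|:=\sqrt{\Psi_0}$ is a norm, and

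$$|\zeta+hJ\zeta|\le(1-c_4h)|\zeta|\qquad\text{for all }\zeta\text{ and all small }h>0.\tag{19}$$

With $\theta_k=1$, (14) gives

$$|\zeta^{k+1}|\le(1-c_4h_k)|\zeta^k|+c_5h_k^2.$$

Let $M:=2(c_5+1)/c_4$. If $k$ is large and $|\zeta^{k+1}|>Mh_k$, then $|\zeta^k|\ge Mh_k/2$, and hence $|\zeta^{k+1}|\le|\zeta^k|-h_k^2$. By Lemma 2, $\zeta^k=O(h_k)$.

Together with Propositions 2 and 3, this shows that $z^k$, $p^k$ and $w^k$ are $O(h_k)$. We obtain (16a), and (16b) follows from $r^k=p^k/\beta_k$. Finally, Lemma 3(a) gives $\langle\bar S,H^j\rangle=O(1/j)$. By (4),

$$0\le\langle\bar S,X^k\rangle=O(1/k).\tag{20}$$

The estimate (16c) follows from (3), (16b) and (20). □

The next theorem shows how the exact rate depends on the rank of the solutions.

**Theorem 3** *Suppose that the assumptions of Theorem 2 hold.*

*(a) If no solution of (P) has rank one and every $H^k$ has rank one, then there is $c>0$ such that $\max\{\|r^k\|,\|r^{k+1}\|\}\ge c/k$ for all large $k$.*

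*(b) If $\operatorname{rank}\bar S=n-1$ and $\varepsilon_k=0$ for all large $k$, then $\|r^k\|=O(e^{-c\sqrt k})$ for some $c>0$, and $|\langle C,X^k\rangle-\min(\mathrm P)|=O(1/k^2)$.*

*Proof* (a) Since $\langle\bar S,H^k\rangle\to0$, an accumulation point $H$ of $\{H^k\}$ with $\mathcal BH=0$ would be a rank-one solution of (P). Hence $\liminf_k\|g^k\|>0$. The claim follows from $\eta_kg^k=r^{k+1}-(1-\eta_k)r^k$.

(b) Here $\bar Z=1$ and $\mathcal L\bar Z=0$, so $\mathbb V=\{0\}$ and $\zeta^k=(z^k,p^k)$. Lemma 3(c) gives $g^k=-\mathcal Mw^k+O(\|w^k\|^2)$. As $w^k=O(h_k)$ and $\theta_k=1$, (5a) and (5b) yield

$$\zeta^{k+1}=\zeta^k+h_kJ\zeta^k+O(h_k^2\|\zeta^k\|).$$

By (19), $|\zeta^{k+1}|\le(1-c_4h_k/2)|\zeta^k|$ for large $k$, so $\zeta^k=O(e^{-c\sqrt k})$. By Lemma 3(a), $\sum_jj\langle\bar S,H^j\rangle<\infty$. Now use (3) and (4). □

*Remark 1* The tolerance $\varepsilon_k=(k+1)^{-1/2}$ suffices for Theorem 1, but not for (16c). Suppose that Assumptions 1 and 2 hold and $\bar S\ne0$. Let $v_k$ be a unit bottom eigenvector of $D^k$, and let $v$ be a unit top eigenvector of $\bar S$. Then

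$$H^k=(1-\varepsilon_k/2)v_kv_k^T+(\varepsilon_k/2)vv^T$$

is admissible in (1), and (4) gives $\langle\bar S,X^{k+1}\rangle\ge\lambda_{\max}(\bar S)\varepsilon_k/2$. Since $r^k=O(k^{-3/4})$, (3) shows that the objective residue is at least a positive multiple of $k^{-1/2}$ for large $k$.

*Remark 2* The constants in Theorem 2 must depend on the problem, by the sparsity argument of [19]. Take $C=0$, $\mathcal AX=\operatorname{diag}(X)$ and $b=(1/n,\dots,1/n)^T$. Then $\bar y=0$, $\bar S=0$ and $\mathbb U=\{0\}$, so Assumptions 1–3 hold. The eigenvectors may be chosen as coordinate vectors. In that case $X^{k+1}$ has at most $k$ nonzero diagonal entries, and $\|r^{k+1}\|^2\ge1/k-1/n$.

## 5 Applications to generic SDP and to the max-cut relaxation

We first state Theorem 2 under the regularity conditions commonly used for low-storage SDP methods [13]. The result applies equally to the implicit iterates of SketchyCGAL, since its sketch does not affect (1).

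**Corollary 1** *Suppose that (P) and (D) have unique solutions $\bar X$ and $\bar y$ that are strictly complementary, that $K>\|\bar y\|$, and that $\varepsilon_k=O(1/k)$. Then (16a)–(16c) hold, and $\|X^k-\bar X\|=O(k^{-1/2})$.*

*Proof* Only the last claim needs proof. By (20) and $X^k\succeq0$, we have $X^k_{22}=O(1/k)$ and $X^k_{21}=O(k^{-1/2})$. With (16b), both $\mathcal L(X^k_{11}-\bar Z)$ and $\operatorname{tr}(X^k_{11}-\bar Z)$ are $O(k^{-1/2})$. The map $Z\mapsto(\mathcal LZ,\operatorname{tr}Z)$ is injective, because $\bar Z\succ0$ and the solution of (P) is unique. □

Uniqueness and strict complementarity are generic properties [1]. More precisely, for each fixed $\mathcal A$, they hold for almost every $(C,b)$ for which (P) is feasible [14]. Thus CGAL with $K=+\infty$ attains the rate $O(1/k)$ for almost all feasible data.

For the max-cut relaxation, $\mathcal AX=\operatorname{diag}(X)$ and $b=(1/n,\dots,1/n)^T$. Here $\mathbb Y$ consists of the vectors whose entries sum to zero. Problem (D) has a solution because $I/n$ is strictly feasible. This solution is unique: for any $X\in\mathrm{SOL_P}$, the diagonal of the equation $\bar SX=0$ determines $\bar y$ up to a constant vector. So Theorem 1 improves the rate $k^{-1/2}$ of the feasibility residue for every cost matrix. For almost every cost matrix, the primal solution is unique and strictly complementary [12], and Corollary 1 applies.

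Finally, suppose that $C$ and the constraint matrices are diagonal, so that (P) is a linear program. Then a strictly complementary solution exists, and $\mathbb U=\{0\}$ by Proposition 1. Theorem 2 thus holds under Assumption 1 alone, however many primal solutions there are.

## 6 Concluding discussions

We have proved that the objective and feasibility residues generated by CGAL are $O(1/k)$ on generic SDP problems, and that this rate is sharp unless there is a rank-one solution. The proof follows the principle of [8] that the residues of a multiplier method can be estimated from its dual sequence. It also explains the role of the multiplier update: the estimate $u^k$ converges with or without it, but the residue improves only when $y^k$ follows $u^k$.

Our results are asymptotic, and they do not cover problems with multiple multipliers or with inequality constraints in place of $\mathcal AX=b$. We also do not know whether Assumption 3 can be removed from Theorem 2. Without it, strict complementarity still gives the feasibility rate $O(k^{-3/4})$.

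## Appendix

### 1. Proof of Lemma 2

*Proof* Let $b_k:=a_k-Mh_{k-1}^s$. Since $h_{k-1}^s-h_k^s=O(h_k^{s+2})=o(h_k^2)$, for large $k$ the inequality $b_{k+1}>0$ implies $b_{k+1}\le b_k-ch_k^2/2$. Hence

$$\max\{b_{k+1},0\}\le\max\{b_k-ch_k^2/2,\,0\}.$$

As $\sum_kh_k^2=\infty$, we have $b_k\le0$ for all large $k$. □

### 2. Proof of Proposition 1

*Proof* Let $w\in\mathbb Y$ and $E:=\mathcal B^*w$. If $E_{11}=0$ and $E_{21}=0$, then $\bar S+tE\succeq0$ for small $t>0$. Thus $\varphi(tw)\le0$, and $w=0$ by Assumption 1. So the linear map $w\mapsto(E_{11},E_{21})$ is injective on $\mathbb Y$, which proves the first claim.

Now let $\|w\|\le1$ and $T:=\bar S+E+\varphi(w)I\succeq0$. Since $\mathcal B\bar X=0$ and $\langle\bar X,\bar S\rangle=0$, we have

$$\langle\bar Z,T_{11}\rangle=\langle\bar X,T\rangle=\varphi(w).$$

Hence $\operatorname{tr}T_{11}\le\varphi(w)/\lambda_{\min}(\bar Z)$. It follows that

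$$E_{11}=T_{11}-\varphi(w)I=O(\varphi(w)),\qquad\|E_{21}\|^2=\|T_{21}\|^2\le\operatorname{tr}T_{11}\cdot\operatorname{tr}T_{22}=O(\varphi(w)).$$

The injectivity above and the boundedness of $\varphi$ on the unit ball give $\|w\|^2=O(\varphi(w))$. Finally, $E_{11}=\mathcal L^*w_V$ and $\mathcal L^*$ is injective on $\mathbb V$, so $\|w_V\|=O(\varphi(w))$. □
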